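\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Quantized function algebras are isomorphic\\ to their crystallizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giri \& Pal proved that the irreducible representations of the crystallized
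algebra $C(SU_{0}(n+1))$ are the $q\to 0+$ limits of those of $C(SU_{q}(n+1))$,
and asked whether the two $C^{*}$-algebras are isomorphic. We prove that
$C(K_{0})$ is isomorphic to $C(K_{q})$ for every compact connected semisimple
Lie group $K$ and every $q\in(0,1)$, and that the same holds for all quotients
by closed Poisson--Lie subgroups. The isomorphisms commute with both left and
right translations by the maximal torus. In the Soibelman representation they
are implemented by a path of unitaries that starts at the identity and is
locally Lipschitz in norm. It follows that $C(K_{q})$ is a higher rank graph
algebra for simply connected $K$. We also obtain the irreducible
representations of all these crystallized algebras, together with the topology
of the spectrum.
\end{abstract}
{\bf AMS Subject Classification No.:} 20G42, 46L67, 58B32.

\tableofcontents

\section{Introduction}

Let $K$ be a simply connected compact semisimple Lie group with maximal torus
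$T$ and Weyl group $W$. For $0<q<1$, the irreducible representations of the
quantized function algebra $C(K_{q})$ were classified by Soibelman (see
\cite{KS}); they are indexed by $W\times T$. A limit of these algebras at
$q=0$, their crystallization, was defined by Giri \& Pal \cite{GP1} for
$K=SU(n+1)$ and by Matassa \& Yuncken \cite{MY} in general. The latter showed
that $C(K_{0})$ is the $C^{*}$-algebra of a higher rank graph, and Das, Dey \&
Pal \cite{DDP} showed that the two definitions agree in type $A$.

The main theorem of Giri \& Pal \cite{GP2} says that the limits of Soibelman's
representations form a complete list of irreducible representations of
$C(SU_{0}(n+1))$. Das \& Dey \cite{DD} then obtained every nondegenerate
representation of this algebra as a limit, and Biswas, Deshpande \& Saurabh
\cite{BDS} determined the irreducible representations of a family of
crystallized Stiefel manifolds. For general $K$, Sims \& Yuncken \cite{SY} have
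given groupoid models for $C(K_{0})$ and for the crystallized homogeneous
spaces, and have described their orbit spaces by the Bruhat order.

These results suggest that $C(K_{0})$ and $C(K_{q})$ are the same
$C^{*}$-algebra. This question is raised in the introductions of both
\cite{GP2} and \cite{MY}. The answer is known to be positive for $SU(2)$
(Woronowicz \cite{Wor}) and $SU(3)$ (Giselsson \cite{Gi2}), and for some
homogeneous spaces, such as the spheres and projective spaces of Hong \&
Szyma\'nski \cite{HS}; see also \cite{DZ} and the references there for graph
models of quantum flag manifolds. Giselsson \cite{Gi1} proved that the algebras
$C(K_{q})$ with $0<q<1$ are isomorphic to each other, equivariantly for the
right action of $T$.

In this paper we answer the question for every $K$, and for every quotient of
$K$ by a closed Poisson--Lie subgroup. These quotients include the semisimple
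groups that are not simply connected, the flag manifolds and the torus bundles
over them. For $K$ itself, Theorem~\ref{th:main} gives unitaries $U(q)$ on the
space of the Soibelman representation such that
\[
U(q)\,C(K_{0})\,U(q)^{*}=C(K_{q}),\qquad U(0)=1,\qquad
\|U(q)-U(q')\|\leq M|q-q'|.
\]
Here $q,q'\in[0,q_{0}]$ for any $q_{0}<1$, and $M$ depends on $K$ and $q_{0}$.
The resulting isomorphisms are equivariant for the two-sided action of
$T\times T$, which strengthens \cite{Gi1} even for nonzero $q$. They carry each
of Soibelman's representations to its own limit. The classification in
\cite{GP2} therefore follows for all types and all these homogeneous spaces,
and so does the topology of the spectrum.

The proof uses neither \cite{Gi1} nor any structure theory of the algebra at
$q=0$. Its main step is an estimate. The generators of $C(K_{q})$ can be
arranged in isometric columns, and we show that the $q$-derivative of a product
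of such columns is bounded \emph{independently of the number of factors}. The
other steps adapt familiar ideas. We approximate elements of $C(K_{q})$ by a
form of Berezin quantization. This needs an asymptotic property of
Clebsch--Gordan coefficients, of the kind on which the work of Bhattacharjee,
Giselsson \& Neshveyev \cite{BGN} is based; the version we use is proved in
Lemma~\ref{lm:cartan}. The unitaries come from an averaged form of Kato's
parallel transport \cite{Kato}, suggested by the analogy with gapped spin
chains \cite{BMNS}.

Here is an outline of the paper. Section~2 recalls the algebras and realizes
them on one Hilbert space. Section~3 proves the uniform estimate. In Section~4
we deduce that the algebras move at bounded speed as $q$ varies. The unitaries
are constructed in Section~5, and the isomorphism theorem is proved in
Section~6. Section~7 contains the corollaries.

The unitaries depend on the set of simple roots that defines the homogeneous
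space. This cannot be avoided: we show in Proposition~\ref{pr:sharp} that
$C(SU_{q}(3))$, with its torus actions and its two sphere subalgebras,
determines $q$. We do not address whether nested sets of simple roots can be
treated simultaneously, and we do not give a closed formula for $U(q)$.

As for notation, $\mathbb{N}$ contains $0$, a dot denotes the derivative with
respect to $q$, and identity operators in tensor products are usually omitted.

\section{The crystallized algebras $C(K_{0})$ and $C(K_{0}/K_{0}^{S,L})$}

Let $\alpha_{i}$ and $\varpi_{i}$, $i\in I$, be the simple roots and the
fundamental weights, $P=\widehat{T}$ the weight lattice and $P^{+}$ the set of
dominant weights. Short roots have squared length $2$, and
$q_{i}=q^{(\alpha_{i},\alpha_{i})/2}$. For the quantized enveloping algebra we
use the conventions of \cite{MY}, so that
\[
\Delta(F_{i})=F_{i}\otimes 1+K_{i}\otimes F_{i},\qquad
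F_{i}^{*}=q_{i}^{-1}K_{i}E_{i}.
\]

We need the following facts from \cite{Kas}. The simple module with highest
weight $\lambda$ has a global basis indexed by the crystal $B(\lambda)$, which
specializes to a basis at each $q\in(0,1)$. Its Gram matrix for the normalized
invariant inner product is polynomial in $q$ and is the identity at $q=0$. For
each $i$, the crystal lattice also has a basis made of strings $F_{i}^{(a)}x$
with $E_{i}x=0$, which agrees with the global basis modulo $q$.

Applying the inverse square root of the Gram matrix to the global basis, we get
an orthonormal basis $\{v_{b}\}$ of weight vectors. We use it to identify the
modules for all $q$ with one Hilbert space $V_{\lambda}$. The operators
$E_{i},F_{i}$ on $V_{\lambda}$ are then smooth in $q\in(0,1)$. Write
$v_{w\lambda}$ for the basis vector of weight $w\lambda$. If
$k=(w\lambda,\alpha_{i}^{\vee})\geq0$, then $E_{i}v_{w\lambda}=0$ and
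$F_{i}^{(k)}v_{w\lambda}=v_{s_{i}w\lambda}$.

Let $u^{\lambda}\in\mathcal{L}(V_{\lambda})\otimes C(K_{q})$ be the
corresponding unitary corepresentation. Let $\pi_{i}^{(q)}$ be the
representation of $C(K_{q})$ on $\ell^{2}(\mathbb{N})$ obtained by restricting
to the subgroup $SU_{q_{i}}(2)$ attached to $\alpha_{i}$ and sending its
fundamental matrix to
\begin{equation}\label{eq:su2}
\begin{pmatrix}\sfa&-q_{i}\sfc\\ \sfc&\sfa^{*}\end{pmatrix},\qquad
\sfa e_{n}=\sqrt{1-q_{i}^{2n}}\,e_{n-1},\quad \sfc e_{n}=q_{i}^{n}e_{n}.
\end{equation}
Put $R_{i}^{\lambda}=(\id\otimes\pi_{i}^{(q)})(u^{\lambda})$.

\begin{lmma}\label{lm:local}
\begin{enumerate}
\item The unitaries $R_{i}^{\lambda}$ extend to a norm-$C^{1}$ function of
$q\in[0,1)$.
\item The coefficient of $v_{b'}\otimes e_{n'}$ in
$R_{i}^{\lambda}(v_{b}\otimes e_{n})$ vanishes unless
$\wt b'=s_{i}\wt b-(n'-n)\alpha_{i}$.
\item Let $k=(w\lambda,\alpha_{i}^{\vee})\geq0$. For $0\leq a\leq k$ put
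$c_{a}=\|F_{i}^{(a)}v_{w\lambda}\|$ and
$x_{a}=c_{a}^{-1}F_{i}^{(a)}v_{w\lambda}$. These are smooth in $q\in[0,1)$, one
has $c_{0}=c_{k}=1$, and
\begin{align}
R_{i}^{\lambda}(x_{0}\otimes e_{n})
 &=\sum_{a=0}^{k}c_{a}\,x_{a}\otimes\sfc^{a}\sfa^{k-a}e_{n},\label{eq:down}\\
R_{i}^{\lambda}(x_{k}\otimes e_{n})
 &=\sum_{a=0}^{k}c_{a}\,x_{k-a}\otimes(\sfa^{*})^{k-a}(-q_{i}\sfc)^{a}e_{n}.
 \label{eq:up}
\end{align}
The same formulas hold for $(R_{i}^{\lambda})^{*}$ if each $x_{j}$ is replaced
by $x_{k-j}$.
\end{enumerate}
\end{lmma}

\begin{proof}
The matrix (\ref{eq:su2}) is norm-$C^{1}$ on $[0,1)$ and obeys the rule in
part~2, so the same is true of its tensor powers. Realize a string of dimension
$k+1$ as the submodule of $(\mathbb{C}^{2})^{\otimes k}$ generated by
$v_{+}^{\otimes k}$. The vector $F_{i}^{(a)}v_{+}^{\otimes k}$ is the sum of
the basic tensors with $a$ factors $v_{-}$, each multiplied by a nonnegative
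power of $q_{i}$. The coefficient of
$v_{-}^{\otimes a}\otimes v_{+}^{\otimes(k-a)}$ is $1$, and
$c_{a}^{2}=c_{k-a}^{2}$ is the Gaussian binomial coefficient in $q_{i}^{2}$.
Hence the isometric embedding of the string is smooth on $[0,1)$. Pairing with
the tensors $v_{-}^{\otimes j}\otimes v_{+}^{\otimes(k-j)}$ gives
(\ref{eq:down}), (\ref{eq:up}) and the formulas for the adjoint.

It remains to decompose $V_{\lambda}$ into orthonormal strings that are locally
smooth in $q$. Near a point of $(0,1)$ this is possible because the kernel of
$E_{i}$ in each weight space has constant dimension. Near $0$, take the string
basis of the crystal lattice, apply the Gram--Schmidt process to the top
vectors, and divide by the numbers $c_{a}$. Elements of the crystal lattice
have smooth coordinates near $0$, and the Gram matrix of the top vectors is the
identity at $0$. So the resulting vectors are smooth.
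\end{proof}

For each $w\in W$ fix a reduced word $s_{i_{1}}\cdots s_{i_{l}}$ and put
$\cH_{w}=\ell^{2}(\mathbb{N}^{l})$. For $t\in T$, let $\pi_{w,t}^{(q)}$ be the
convolution product of $\pi_{i_{1}}^{(q)},\ldots,\pi_{i_{l}}^{(q)}$ and
evaluation at $t$. Together they give a faithful homomorphism
\[
C(K_{q})\longrightarrow\cM:=\bigoplus_{w\in W}C(T,\mathcal{L}(\cH_{w})),
\]
and we identify $C(K_{q})$ with its image. We let $\cM$ act on
$\cH=\bigoplus_{w}L^{2}(T,\cH_{w})$. The summand of the longest element $w_{0}$
is the Soibelman representation, which is already faithful \cite{KS}.

Define the \textbf{column} $Z_{\lambda}=Z_{\lambda}(q)\in V_{\lambda}\otimes\cM$
by $Z_{\lambda}\zeta=u^{\lambda}(v_{\lambda}\otimes\zeta)$, $\zeta\in\cH$. Its
\textbf{entries} are the elements $z_{\xi}=(\xi^{*}\otimes1)Z_{\lambda}$,
$\xi\in V_{\lambda}$. The value of $Z_{\lambda}$ at $(w,t)$ is
\begin{equation}\label{eq:column}
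t^{\lambda}\,R_{i_{1}}^{\lambda}\cdots R_{i_{l}}^{\lambda}
(v_{\lambda}\otimes\,\cdot\,),
\end{equation}
where the $j$th factor acts on the $j$th copy of $\ell^{2}(\mathbb{N})$. Thus
$Z_{\lambda}(q)$ is a norm-$C^{1}$ path of isometries on $[0,1)$.

For $S\subseteq I$, let $P_{S}$ be the group generated by the $\varpi_{i}$ with
$i\notin S$, and put $P_{S}^{+}=P_{S}\cap P^{+}$. For a subgroup
$L\subseteq P_{S}$ with annihilator $T_{L}\subseteq T$, let $K^{S,L}$ be
generated by $T_{L}$ and the copies of $SU(2)$ attached to $S$. These are all
the closed Poisson--Lie subgroups of $K$ \cite[Proposition~1.1]{NT}. The
following result builds on the work of Soibelman, Dijkhuizen and Stokman.

\begin{thm}[{\cite[Theorem~2.2, Corollary~2.4]{NT}}]\label{th:NT}
Let $0<q<1$. The algebra $C(K_{q}/K_{q}^{S,L})$ is the closed span of the
products $z_{\eta}^{*}z_{\xi}$ with $\xi\in V_{\mu}$, $\eta\in V_{\mu'}$,
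$\mu,\mu'\in P_{S}^{+}$ and $\mu-\mu'\in L$. The restrictions of the
$\pi_{w,t}^{(q)}$, with $t\in T/T_{L}$ and $w$ in the set $W^{S}$ of shortest
representatives of $W/W_{S}$, are irreducible and pairwise inequivalent, and
they exhaust its irreducible representations.
\end{thm}

One may use the products $z_{\xi}z_{\eta}^{*}$ instead. Indeed, the $R$-matrix
gives a module isomorphism
$V_{\mu}\otimes\overline{V}_{\mu'}\to\overline{V}_{\mu'}\otimes V_{\mu}$ taking
$v_{\mu}\otimes\bar v_{\mu'}$ to a multiple of $\bar v_{\mu'}\otimes v_{\mu}$,
so the two sets of products have the same span.

For $q\in[0,1)$, let $A_{q}^{S}\subseteq\cM$ be the $C^{*}$-algebra generated
by the entries of $Z_{\lambda}(q)$, $\lambda\in P_{S}^{+}$. Let $A_{q}^{S,L}$
consist of its elements that are invariant under translation of the variable
$t$ by $T_{L}$. For $q>0$ this is $C(K_{q}/K_{q}^{S,L})$. The
\textbf{crystallized algebras} are
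\[
C(K_{0}):=A_{0}^{\emptyset},\qquad C(K_{0}/K_{0}^{S,L}):=A_{0}^{S,L}.
\]
Restriction to the summand $w_{0}$ is isometric at $q=0$ too, because the norm
of a polynomial in the generators is continuous in $q$. Our basis differs from
a lift of the crystal basis by a matrix that tends to the identity. Hence
$A_{0}^{S}$ is the crystal limit defined in \cite{MY}. Evaluation at $(w,t)$
gives a representation $\pi_{w,t}^{(0)}$, which on generators is the norm limit
of $\pi_{w,t}^{(q)}$.

We next describe the torus actions. Give $e_{\bn}\in\cH_{w}$ the weight
$-\sum_{j}n_{j}\beta_{j}$, where
$\beta_{j}=s_{i_{1}}\cdots s_{i_{j-1}}\alpha_{i_{j}}$, and let $\Gamma_{w}$ be
the resulting representation of $T$. The $\beta_{j}$ are positive roots, so the
weight spaces are finite dimensional. By Lemma~\ref{lm:local}(2), the entry
$z_{v_{b}}$ of $Z_{\lambda}$ shifts weights in $\cH_{w}$ by $\wt b-w\lambda$.
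Left and right translation by $(s,s')\in T\times T$ multiplies this entry by
$s^{\wt b}(s')^{\lambda}$. For every $q$, it is therefore the restriction of
the automorphism
\begin{equation}\label{eq:torus}
(\tau_{s,s'}a)_{w}(t)=\Gamma_{w}(s)\,a_{w}\bigl(w^{-1}(s)\,t\,s'\bigr)\,
\Gamma_{w}(s)^{*}
\end{equation}
of $\cM$. Let $\cN\subseteq\cM$ be the algebra of elements that are constant in
$t$ and preserve all weight spaces. It is a product of matrix algebras, and
$\tau$ fixes it pointwise.

\section{A uniform estimate for products of columns}

The case $S=I$ is trivial. Until the end of Section~6, fix $S\neq I$ and write
$A_{q}=A_{q}^{S}$. Put
\[
\nu=\sum_{i\notin S}\varpi_{i},\qquad
\Lambda=\{\nu\}\cup\{\nu+\varpi_{i}:i\notin S\}.
\]
These weights lie in the same open face of the dominant chamber. So they have
the same stabilizer $W_{S}$, and the sign of $(w\lambda,\alpha_{i}^{\vee})$
(positive, negative or zero) does not depend on $\lambda\in\Lambda$.

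A \textbf{word} is a finite sequence $\bp=\lambda_{1}\cdots\lambda_{m}$ in
$\Lambda$. Its length is $\ell(\bp)=m$, and $|\bp|=\sum_{j}\lambda_{j}$. Put
$V_{\bp}=V_{\lambda_{1}}\otimes\cdots\otimes V_{\lambda_{m}}$ and
\[
v_{\bp}=v_{\lambda_{1}}\otimes\cdots\otimes v_{\lambda_{m}},\qquad
Z_{\bp}=Z_{\lambda_{1}}\cdots Z_{\lambda_{m}},\qquad
R_{i}^{\bp}=R_{i}^{\lambda_{1}}\cdots R_{i}^{\lambda_{m}}.
\]
Here and below, a column places its new tensor factor to the left of those
already present, so $Z_{\bp}$ is an isometry $\cH\to V_{\bp}\otimes\cH$. The
operator $R_{i}^{\bp}$ acts on $V_{\bp}\otimes\ell^{2}(\mathbb{N})$. The column
$Z_{\bp}$ belongs to the tensor product corepresentation, so its value at
$(w,t)$ is
\begin{equation}\label{eq:wordcolumn}
t^{|\bp|}\,R_{i_{1}}^{\bp}\cdots R_{i_{l}}^{\bp}(v_{\bp}\otimes\,\cdot\,).
\end{equation}

The basis of $V_{\bp}$ is indexed by sequences $\bb=(b_{1},\ldots,b_{m})$. Call
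$b_{j}$ and $b_{j+1}$ \textbf{linked} if their weights are $w\lambda_{j}$ and
$w\lambda_{j+1}$ for a common $w\in W$. Cutting $\bb$ between all neighbours
that are not linked divides it into \textbf{blocks}. Let $\#\bb$ be the number
of blocks. Since the stabilizers agree, a block with more than one letter has a
single $w$ that serves for all its letters.

Fix $q_{0}\in(0,1)$ and put $\varepsilon=(1-q_{0})/2$ and
$\theta=q_{0}+\varepsilon<1$. On $C^{1}[0,q_{0}]$ we use the norm
\[
[g]=\sup|g|+\varepsilon\sup|\dot g|.
\]
It is submultiplicative, $[1]=1$, and $[q^{n}]\leq\theta^{n}$.

\begin{lmma}\label{lm:blocks}
For every $\kappa\geq1$ there is $\kappa'\geq1$ with the following property.
Let $\bp$ be any word, let $R$ be $R_{i}^{\bp}$ or its adjoint, and let
$R(\bb',n';\bb,n)$ be the coefficient of $v_{\bb'}\otimes e_{n'}$ in
$R(v_{\bb}\otimes e_{n})$. Then, for all $\bb$ and $n$,
\begin{equation}\label{eq:blocks}
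\sum_{\bb',n'}\bigl[R(\bb',n';\bb,n)\bigr]\,\kappa^{\#\bb'}
\leq(\kappa')^{\#\bb}.
\end{equation}
\end{lmma}

\begin{proof}
The operator $R$ is a product of operators of the same kind, one for each block
of $\bb$, and $\#$ is subadditive under concatenation. So it suffices to bound
the left side by a constant when $\bb$ is a single block. If the block has one
letter, the bound follows from Lemma~\ref{lm:local}: part~1 bounds the terms
and part~2 bounds their number. Otherwise $\wt b_{j}=w\lambda_{j}$ for all $j$,
and the numbers $k_{j}=(w\lambda_{j},\alpha_{i}^{\vee})$ have the same sign. If
they vanish, $R$ fixes $v_{\bb}\otimes e_{n}$.

In the remaining cases we apply the factors of $R$ one at a time, and call the
current index in $\ell^{2}(\mathbb{N})$ the \emph{level}. Either every step is
given by (\ref{eq:down}) or every step is given by (\ref{eq:up}), with
$k=|k_{j}|$ and with the string reversed in the case of the adjoint. Call the
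term $a=k$ a \emph{pause} and the term $a=0$ a \emph{plain move}. Expand the
other terms in the basis $\{v_{b}\}$ and call the results \emph{irregular
moves}. A pause keeps the level and produces the letter of weight
$s_{i}w\lambda_{j}$. A plain move produces the letter of weight $w\lambda_{j}$.

A \emph{history} is a choice of one term at each step. Define its \emph{cost}
as the product of the norms $[\,\cdot\,]$ of its coefficients, multiplied by
$\kappa^{2}$ for every irregular move and by $\kappa^{2}$ for every maximal run
of pauses. Two consecutive pauses produce linked letters, and so do two
consecutive plain moves. Thus every cut in $\bb'$ is next to an irregular move
or at an end of a maximal run of pauses. The left side of (\ref{eq:blocks}) is
therefore at most $\kappa$ times the total cost of all histories.

The $k_{j}$ are bounded, and $\bigl[(1-q_{i}^{2n})^{1/2}\bigr]\leq
1+O(\theta^{n})$. Hence there is a constant $C$, depending only on $\Lambda$
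and $q_{0}$, such that a plain move from level $n$ has a coefficient of norm at
most $1+C\theta^{n}$. Each irregular move contains a positive power of $\sfc$,
so after enlarging $C$ the norms of the coefficients of all irregular moves
from level $n$ have sum at most $C\theta^{n}$.

\smallskip\noindent
\textbf{Case I}: the steps are given by (\ref{eq:down}).\\
Every move strictly lowers the level. At level $0$ only pauses occur, and their
coefficient is identically $1$, so they contribute a factor at most
$\kappa^{2}$. At a level $n\geq1$, a pause has a coefficient of norm at most
$\theta^{n}$. A history starting there makes $j\geq0$ pauses. After that,
either the word is exhausted or a move follows. The total cost of the
possibilities for this stage is at most
\[
\sigma_{n}=\Bigl(1+\kappa^{2}\sum_{j\geq1}\theta^{nj}\Bigr)
\bigl(1+C\theta^{n}+C\kappa^{2}\theta^{n}\bigr).
\]
By induction on the length of the block, the total cost from level $n$ is at
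most $\kappa^{2}\sigma_{1}\cdots\sigma_{n}$. This is bounded, since
$1\leq\sigma_{n}=1+O(\theta^{n})$.

\smallskip\noindent
\textbf{Case II}: the steps are given by (\ref{eq:up}).\\
Every move strictly raises the level, and a pause at level $n\geq0$ has a
coefficient of norm at most $\theta^{n+1}$. Define $\sigma_{n}'$ like
$\sigma_{n}$, with $\theta^{(n+1)j}$ in place of $\theta^{nj}$. The same
induction bounds the total cost from level $n$ by
$\prod_{j\geq n}\sigma_{j}'\leq\prod_{j\geq0}\sigma_{j}'<\infty$.
\end{proof}

\begin{thm}\label{th:uniform}
For each $q_{0}<1$ there is a constant $M$ such that
$\|\dot Z_{\bp}(q)\|\leq M$ for all words $\bp$ and all $q\in[0,q_{0}]$.
\end{thm}

\begin{proof}
It is enough to treat one $w$, and to take $t=1$ in (\ref{eq:wordcolumn}). Let
$N(\bb,\bn';\bn)$ be the norm $[\,\cdot\,]$ of the coefficient of
$v_{\bb}\otimes e_{\bn'}$ in $Z_{\bp}e_{\bn}$. Then
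\[
N(\bb,\bn';\bn)\leq\sum_{\bb^{1},\ldots,\bb^{l-1}}\ \prod_{j=1}^{l}
\bigl[R_{i_{j}}^{\bp}(\bb^{j-1},n_{j}';\bb^{j},n_{j})\bigr],
\]
where $\bb^{0}=\bb$ and $\bb^{l}$ is the index of $v_{\bp}$. Note that
$\#\bb^{l}=1$.

Apply Lemma~\ref{lm:blocks} to the adjoints, for $j=l,l-1,\ldots,1$. Start with
$\kappa=1$, and use the $\kappa'$ of each step as the $\kappa$ of the next. We
get a constant $\kappa_{1}$ such that
\[
\sum_{\bn}N(\bb,\bn';\bn)\leq\kappa_{1}^{\#\bb}.
\]
Now apply the lemma to the operators themselves, for $j=1,\ldots,l$, starting
with $\kappa=\kappa_{1}$. We get a constant $\kappa_{2}$ such that
\[
\sum_{\bb,\bn'}\kappa_{1}^{\#\bb}N(\bb,\bn';\bn)\leq\kappa_{2}.
\]
Neither constant depends on $\bp$. For $\zeta\in\cH_{w}$, the Cauchy--Schwarz
inequality gives
\[
\varepsilon^{2}\|\dot Z_{\bp}\zeta\|^{2}
\leq\sum_{\bb,\bn'}\Bigl(\sum_{\bn}N(\bb,\bn';\bn)|\zeta_{\bn}|\Bigr)^{2}
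\leq\sum_{\bb,\bn',\bn}\kappa_{1}^{\#\bb}N(\bb,\bn';\bn)|\zeta_{\bn}|^{2}
\leq\kappa_{2}\|\zeta\|^{2}.\qedhere
\]
\end{proof}

From now on $M$ denotes this constant, and estimates involving $M$ are made on
$[0,q_{0}]$.

\section{Distance between the algebras $A_{q}$}

Let $q>0$. The submodule of a tensor product of simple modules generated by the
product of the highest weight vectors is its \emph{Cartan component}. We write
$J$ for the isometric intertwiner from the simple module onto this component
that matches the highest weight vectors, and put $\Pi=JJ^{*}$. Both are smooth
in $q\in(0,1)$, as one sees by locally choosing monomials in the $F_{i}$ that
produce a basis. We have
\begin{equation}\label{eq:product}
Z_{\lambda}Z_{\mu}=JZ_{\lambda+\mu},\qquad Z_{\bp}=JZ_{|\bp|}.
\end{equation}
For $\xi\in V_{\mu}$, put
$J_{\xi}=(1\otimes\xi^{*})J:V_{\lambda+\mu}\to V_{\lambda}$. Then
\begin{equation}\label{eq:annihilate}
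Z_{\lambda}z_{\xi}=J_{\xi}Z_{\lambda+\mu}.
\end{equation}
In particular $z_{\xi}=Z_{\lambda}^{*}J_{\xi}Z_{\lambda+\mu}$. If
$\mu\in P_{S}^{+}$ and $\lambda$ is a large multiple of $\nu$, then both
$\lambda$ and $\lambda+\mu$ are sums of elements of $\Lambda$. So the entries
of the $Z_{\mu}$ with $\mu\in\Lambda$ generate $A_{q}$.

For $\lambda\in P_{S}^{+}$, put
$m(\lambda)=\min_{i\notin S}(\lambda,\alpha_{i}^{\vee})$.

\begin{lmma}\label{lm:cartan}
For $\lambda,\mu\in P_{S}^{+}$, one has
$\|\Pi Z_{\lambda}-Z_{\lambda}Z_{\mu}Z_{\mu}^{*}\|\leq q^{m(\lambda)}$, where
both operators map $V_{\mu}\otimes\cH$ to
$V_{\lambda}\otimes V_{\mu}\otimes\cH$.
\end{lmma}

\begin{proof}
We first show that
\begin{equation}\label{eq:CG}
\|\Pi(v_{\lambda}\otimes\xi)\|\leq q^{m(\lambda)}\|\xi\|
\qquad\text{for }\xi\in V_{\mu},\ \xi\perp v_{\mu}.
\end{equation}
As $\Pi$ preserves weights, we may assume that $\xi$ has weight $\mu-\beta$
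with $\beta\neq0$. Since $F_{i}v_{\mu}=0$ for $i\in S$, some simple root
outside $S$ occurs in $\beta$. Hence $(\lambda,\beta)\geq m(\lambda)$.

A vector of weight $\lambda+\mu-\beta$ in the Cartan component has the form
$\zeta=y(v_{\lambda}\otimes v_{\mu})$, where $y$ is a polynomial of weight
$-\beta$ in the $F_{i}$. By the formula for $\Delta(F_{i})$, its component in
$v_{\lambda}\otimes V_{\mu}$ is
$q^{(\lambda,\beta)}v_{\lambda}\otimes yv_{\mu}$. The vector
$y(v_{\mu}\otimes v_{\lambda})$ in the opposite tensor product has the same
norm as $\zeta$, and its component in $V_{\mu}\otimes v_{\lambda}$ is
$yv_{\mu}\otimes v_{\lambda}$. Therefore $\|yv_{\mu}\|\leq\|\zeta\|$ and
\[
|\langle v_{\lambda}\otimes\xi,\zeta\rangle|
\leq q^{(\lambda,\beta)}\|\xi\|\,\|\zeta\|.
\]
This proves (\ref{eq:CG}).

Let $e$ be the projection onto $\mathbb{C}v_{\mu}$. The unitary
$u^{\lambda}_{13}u^{\mu}_{23}$ commutes with $\Pi$, so
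\[
(\Pi Z_{\lambda}-Z_{\lambda}Z_{\mu}Z_{\mu}^{*})\,u^{\mu}
=u^{\lambda}_{13}u^{\mu}_{23}\,\Pi\bigl(v_{\lambda}\otimes(1-e)\,\cdot\,\bigr).
\]
The lemma now follows from (\ref{eq:CG}).
\end{proof}

We will use the lemma in two forms. Multiplying by $J^{*}$ and evaluating on
$\xi\in V_{\mu}$ gives
\begin{equation}\label{eq:create}
\|J_{\xi}^{*}Z_{\lambda}-Z_{\lambda+\mu}z_{\xi}^{*}\|
\leq q^{m(\lambda)}\|\xi\|.
\end{equation}
Since $m(|\bp|)\geq\ell(\bp)$, taking adjoints and using (\ref{eq:product})
gives
\begin{equation}\label{eq:wordcartan}
\|Z_{\bp}^{*}\Pi-Z_{\mu}Z_{\bp\mu}^{*}\|\leq q^{\ell(\bp)}
\qquad(\mu\in\Lambda),
\end{equation}
where $\Pi$ now acts on $V_{\bp}\otimes V_{\mu}$.

\begin{ppsn}\label{pr:distance}
Let $q\in(0,q_{0}]$ and $q'\in[0,q_{0}]$. Then every $a\in A_{q}$ satisfies
\[
\dist(a,A_{q'})\leq2M|q-q'|\,\|a\|.
\]
\end{ppsn}

\begin{proof}
Let $h$ be the Haar state of $C(K_{q})$, and let $\rho$ be half the sum of the
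positive roots. The orthogonality relations and the quantum dimension formula
give
\[
(\id\otimes h)(Z_{\lambda}Z_{\lambda'}^{*})
=\delta_{\lambda,\lambda'}\,d_{\lambda}^{-1}1,\qquad
d_{\lambda}=q^{2(\rho,\lambda)}\dim_{q}V_{\lambda}
=\prod_{\alpha>0}\frac{1-q^{2(\lambda+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}}.
\]
The numbers $d_{\lambda}$, $\lambda\in P_{S}^{+}$, have a positive limit as
$m(\lambda)\to\infty$.

Put $r=|I\setminus S|$ and
$\Omega_{n}=\{rn\nu+\sum_{i\notin S}x_{i}\varpi_{i}:
x_{i}\in\{0,\ldots,n-1\}\}$. Let $Y_{n}$ and $Y_{n}'$ be the maps
$\cH\to\bigoplus_{\lambda\in\Omega_{n}}V_{\lambda}\otimes\cH$ with components
$n^{-r/2}Z_{\lambda}$ and $d_{\lambda}^{1/2}Z_{\lambda}$ respectively. Then
$Y_{n}$ is an isometry, and
\[
Q_{n}(a)=(\id\otimes h)\bigl(Y_{n}'\,a\,(Y_{n}')^{*}\bigr)
\]
defines a unital completely positive map from $A_{q}$ to a matrix algebra. We
claim that
\begin{equation}\label{eq:berezin}
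Y_{n}^{*}Q_{n}(a)Y_{n}\longrightarrow a\quad\text{in norm, for all }a\in A_{q}.
\end{equation}
The maps are contractive, so it suffices to take $a=z_{\xi}z_{\eta}^{*}$ with
$\xi\in V_{\mu}$, $\eta\in V_{\mu'}$ and $\mu,\mu'\in P_{S}^{+}$. By
(\ref{eq:annihilate}),
$Z_{\lambda}aZ_{\lambda'}^{*}
=J_{\xi}Z_{\lambda+\mu}Z_{\lambda'+\mu'}^{*}J_{\eta}^{*}$. Hence
\[
Y_{n}^{*}Q_{n}(a)Y_{n}=\frac{1}{n^{r}}
\sum_{\substack{\lambda,\lambda'\in\Omega_{n}\\ \lambda+\mu=\lambda'+\mu'}}
\frac{(d_{\lambda}d_{\lambda'})^{1/2}}{d_{\lambda+\mu}}\,
(J_{\xi}^{*}Z_{\lambda})^{*}(J_{\eta}^{*}Z_{\lambda'}).
\]
There are $n^{r}-O(n^{r-1})$ terms, and by (\ref{eq:create}) they tend
uniformly to $z_{\xi}z_{\eta}^{*}$. This proves (\ref{eq:berezin}).

Each $\lambda\in\Omega_{n}$ equals $|\bp_{\lambda}|$ for some word
$\bp_{\lambda}$. Let $\widetilde Y_{n}(s)$ be the isometry with components
$n^{-r/2}Z_{\bp_{\lambda}}(s)$. By (\ref{eq:product}),
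\[
Y_{n}^{*}Q_{n}(a)Y_{n}=\widetilde Y_{n}(q)^{*}\,y_{n}\,\widetilde Y_{n}(q)
\]
for a scalar matrix $y_{n}$ with $\|y_{n}\|\leq\|a\|$. By
Theorem~\ref{th:uniform},
$\|\widetilde Y_{n}(q)-\widetilde Y_{n}(q')\|\leq M|q-q'|$. So the element above
is within $2M|q-q'|\,\|a\|$ of
$\widetilde Y_{n}(q')^{*}y_{n}\widetilde Y_{n}(q')\in A_{q'}$. Now let
$n\to\infty$.
\end{proof}

\section{Construction of the unitaries}

For $X\in\cM$ and $\mu\in\Lambda$, put
\[
\nabla_{X}Z_{\mu}=\dot Z_{\mu}+XZ_{\mu}-Z_{\mu}X.
\]
If $X(q)$ is skew-adjoint and $U(q)$ is a path of unitaries with $\dot U=-XU$,
then the derivative of $U^{*}Z_{\mu}U$ is $U^{*}(\nabla_{X}Z_{\mu})U$. We will
choose $X$ so that $\nabla_{X}Z_{\mu}$ is close to $V_{\mu}\otimes A_{q}$.

Put
\[
D_{\bp}=Z_{\bp}^{*}\dot Z_{\bp},\qquad
\Phi_{\lambda}(X)=Z_{\lambda}^{*}(1\otimes X)Z_{\lambda}.
\]
The operator $D_{\bp}$ is skew-adjoint, norm continuous on $[0,1)$, and of norm
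at most $M$. It lies in $\cN$, because an entry of $Z_{\bp}$ and its derivative
shift weights by the same amount and carry the same character of $T$. For
$q>0$, the unital completely positive maps $\Phi_{\lambda}$ satisfy
$\Phi_{\lambda}\Phi_{\mu}=\Phi_{\lambda+\mu}$ by (\ref{eq:product}), and the
product rule gives
\begin{equation}\label{eq:cocycle}
D_{\br\bp}=\Phi_{|\bp|}(D_{\br})+D_{\bp}.
\end{equation}

\begin{lmma}\label{lm:tangent}
Let $q\in(0,q_{0}]$, $\mu\in\Lambda$ and $X\in\cM$, and let $\bp$ be a word.
Then
\begin{align}
\|\Phi_{|\bp|}(X)Z_{\mu}-Z_{\mu}\Phi_{|\bp|+\mu}(X)\|
 &\leq q^{\ell(\bp)}\|X\|,\label{eq:comm}\\
\dist\bigl(\nabla_{D_{\bp}}Z_{\mu}-Z_{\mu}\Phi_{|\bp|}(D_{\mu}),\
 V_{\mu}\otimes A_{q}\bigr)&\leq q^{\ell(\bp)}M.\label{eq:tangent}
\end{align}
\end{lmma}

\begin{proof}
Since $\Pi Z_{\bp\mu}=Z_{\bp\mu}$, we have
$\Phi_{|\bp|}(X)Z_{\mu}=Z_{\bp}^{*}\Pi XZ_{\bp\mu}$. Thus (\ref{eq:comm})
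follows from (\ref{eq:wordcartan}).

Differentiating $Z_{\bp}Z_{\mu}=Z_{\bp\mu}=\Pi Z_{\bp\mu}$ gives
\[
\dot Z_{\mu}+D_{\bp}Z_{\mu}=Z_{\bp}^{*}\dot Z_{\bp\mu}
=Z_{\bp}^{*}\dot\Pi Z_{\bp\mu}+Z_{\bp}^{*}\Pi\dot Z_{\bp\mu}.
\]
The first term on the right lies in $V_{\mu}\otimes A_{q}$, as $\dot\Pi$ is a
scalar matrix. By (\ref{eq:wordcartan}) and Theorem~\ref{th:uniform}, the
second is within $q^{\ell(\bp)}M$ of $Z_{\mu}D_{\bp\mu}$. For any word $\br$
with $|\br|=\lambda$, equation (\ref{eq:product}) gives
\[
D_{\br}=Z_{\lambda}^{*}\dot Z_{\lambda}+Z_{\lambda}^{*}J^{*}\dot JZ_{\lambda}.
\]
So modulo $A_{q}$, the operator $D_{\br}$ depends only on $|\br|$. We may
therefore replace $D_{\bp\mu}$ by
$D_{\mu\bp}=\Phi_{|\bp|}(D_{\mu})+D_{\bp}$, which yields (\ref{eq:tangent}).
\end{proof}

We remove the term $\Phi_{|\bp|}(D_{\mu})$ by averaging. Enumerate $\Lambda$ as
$\mu_{0},\ldots,\mu_{r}$. Let $\br_{1},\br_{2},\ldots$ be independent random
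words, where $\br_{k}=\mu_{0}^{x_{0}}\cdots\mu_{r}^{x_{r}}$ and the exponents
are independent and uniformly distributed in $\{1,\ldots,2^{k}\}$. Put
$\bp_{k}=\br_{k}\cdots\br_{1}$, a word of length at least $k$, and define the
finite averages
\[
X_{k}=\mathbb{E}\,D_{\bp_{k}},\qquad \Psi_{k}=\mathbb{E}\,\Phi_{|\bp_{k}|}.
\]

\begin{ppsn}\label{pr:limit}
For $\mu\in\Lambda$, the sequence $\nabla_{X_{k}}Z_{\mu}$ converges in norm,
uniformly on each interval $[0,q_{0}]$. Its limit $G_{\mu}(q)$ belongs to
$V_{\mu}\otimes A_{q}$ for $0<q<1$.
\end{ppsn}

\begin{proof}
Let $q\in(0,q_{0}]$. The maps $\Phi_{\lambda}$ commute, so $\Psi_{k}$ is the
composition of a contraction with the mean
$2^{-k}\sum_{j=0}^{2^{k}-1}\Phi_{\mu}^{j}$. By (\ref{eq:cocycle}), the sum
$\sum_{j=0}^{n-1}\Phi_{\mu}^{j}(D_{\mu})$ equals $D_{\mu^{n}}$, which has norm
at most $M$. Hence
\begin{equation}\label{eq:means}
\|\Psi_{k}\Phi_{\mu}-\Psi_{k}\|\leq2^{1-k},\qquad
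\|\Psi_{k}(D_{\mu})\|\leq2^{-k}M.
\end{equation}
By (\ref{eq:cocycle}) and independence, $X_{k+1}-X_{k}=\Psi_{k}(X)$, where
$X=\mathbb{E}\,D_{\br_{k+1}}$ has norm at most $M$. Averaging (\ref{eq:comm})
and using (\ref{eq:means}), we get
\[
\|\nabla_{X_{k+1}}Z_{\mu}-\nabla_{X_{k}}Z_{\mu}\|
=\|\Psi_{k}(X)Z_{\mu}-Z_{\mu}\Psi_{k}(X)\|\leq M(q_{0}^{k}+2^{1-k}).
\]
The bound on the left side extends to $q=0$ by continuity, and it is summable.
Finally, averaging (\ref{eq:tangent}) and using (\ref{eq:means}) gives
$\dist(\nabla_{X_{k}}Z_{\mu},V_{\mu}\otimes A_{q})\leq M(q^{k}+2^{-k})$.
\end{proof}

\begin{ppsn}\label{pr:unitaries}
There are unitaries $U(q)\in\cN$, $q\in[0,1)$, such that $U(0)=1$ and
$\|U(q)-U(q')\|\leq M|q-q'|$ on each $[0,q_{0}]$, and such that
$U^{*}Z_{\mu}U$ is norm-$C^{1}$ with derivative $U^{*}G_{\mu}U$ for every
$\mu\in\Lambda$.
\end{ppsn}

\begin{proof}
Let $U_{k}$ be the solution in $\cN$ of $\dot U_{k}=-X_{k}U_{k}$ with
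$U_{k}(0)=1$. It is unitary and $M$-Lipschitz on $[0,q_{0}]$. The algebra $\cN$
is a countable product of matrix algebras. By the Arzel\`a--Ascoli theorem and
a diagonal argument, a subsequence of $(U_{k})$ converges in each factor,
locally uniformly on $[0,1)$. The limit $U$ is unitary and satisfies the same
Lipschitz bounds. Along the subsequence, $U_{k}(q)$ and $U_{k}(q)^{*}$ converge
strongly. We have
\[
U_{k}(q)^{*}Z_{\mu}(q)U_{k}(q)-Z_{\mu}(0)
=\int_{0}^{q}\bigl(U_{k}^{*}(\nabla_{X_{k}}Z_{\mu})U_{k}\bigr)(s)\,ds.
\]
Apply this to a vector and use Proposition~\ref{pr:limit} and dominated
convergence. We get the same identity with $U$ and $G_{\mu}$ in place of
$U_{k}$ and $\nabla_{X_{k}}Z_{\mu}$. The new integrand is norm continuous, so
the result follows.
\end{proof}

\section{Isomorphism theorem}

We can now prove the main result.

\begin{thm}[Isomorphism theorem]\label{th:main}
Let $K$ be a simply connected compact semisimple Lie group and let
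$S\subseteq I$. There are unitaries $U(q)=\bigoplus_{w}U_{w}(q)\in\cN$,
$q\in[0,1)$, with $U(0)=1$ and Lipschitz in norm on each interval $[0,q_{0}]$,
such that
\[
U(q)\,C(K_{0}/K_{0}^{S,L})\,U(q)^{*}=C(K_{q}/K_{q}^{S,L})
\]
for all $q$ and all subgroups $L\subseteq P_{S}$. The isomorphisms
$\Theta_{q}=\Ad U(q)$ are $T\times T$-equivariant, and
\begin{equation}\label{eq:intertwine}
\pi_{w,t}^{(q)}\circ\Theta_{q}=\Ad U_{w}(q)\circ\pi_{w,t}^{(0)}
\qquad(w\in W,\ t\in T).
\end{equation}
In particular, $C(K_{0})\cong C(K_{q})$.
\end{thm}

\begin{proof}
Take $U$ from Proposition~\ref{pr:unitaries} and put
$B_{q}=U(q)^{*}A_{q}U(q)$. We will show that $B_{q}=A_{0}$. By
Proposition~\ref{pr:distance} and the Lipschitz bound for $U$,
\begin{equation}\label{eq:lip}
\dist(a,B_{s})\leq4M|s-q|\,\|a\|
\qquad(a\in B_{q},\ 0<q\leq q_{0},\ 0\leq s\leq q_{0}).
\end{equation}

We first claim that for fixed $q>0$ and $a\in B_{q}$,
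\begin{equation}\label{eq:little-o}
\dist(a,B_{s})=o(|s-q|)\quad\text{as }s\to q.
\end{equation}
Suppose that $a=a(q)$, where $a(s)$ is a fixed polynomial in the entries of
$U(s)^{*}Z_{\mu}(s)U(s)$, $\mu\in\Lambda$, and their adjoints. Then
$a(s)\in B_{s}$. By Propositions~\ref{pr:limit} and~\ref{pr:unitaries}, the
derivative $\dot a(q)$ exists and belongs to $B_{q}$. Hence
\[
\dist(a,B_{s})\leq|s-q|\dist(\dot a(q),B_{s})+o(|s-q|),
\]
which is $o(|s-q|)$ by (\ref{eq:lip}). Such elements are dense in $B_{q}$. By
(\ref{eq:lip}), the map $a\mapsto\limsup_{s\to q}\dist(a,B_{s})/|s-q|$ is a
continuous seminorm on $B_{q}$. So it vanishes, and the claim is proved.

Next let $q_{1},q_{2}\in(0,1)$, $a\in B_{q_{1}}$ and $\delta>0$. We use an
ordering argument familiar from the theory of flow-invariant sets
(cf.\ \cite{BB}). Consider the pairs $(s,x)$ with $s$ in the closed interval
between $q_{1}$ and $q_{2}$, and $x\in B_{s}$. By (\ref{eq:lip}) they form a
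closed subset of $\mathbb{R}\times\cM$. Write $(s,x)\preceq(s',x')$ if $s'$
lies between $s$ and $q_{2}$ and $\|x-x'\|\leq\delta|s-s'|$. This is a partial
order. Every chain is a Cauchy net, and its limit is an upper bound. By Zorn's
lemma there is a maximal pair $(s,x)\succeq(q_{1},a)$. If $s\neq q_{2}$, then
(\ref{eq:little-o}) applied to $x$ produces a strictly larger pair. Hence
$s=q_{2}$, and $\dist(a,B_{q_{2}})\leq\delta|q_{1}-q_{2}|$. As $\delta$ is
arbitrary, $B_{q_{1}}\subseteq B_{q_{2}}$.

Thus $B_{q}$ is the same algebra $B$ for all $q\in(0,1)$. Taking $s=0$ in
(\ref{eq:lip}) and letting $q\to0$ gives $B\subseteq A_{0}$. Conversely, for
$\lambda\in P_{S}^{+}$, the column $Z_{\lambda}(0)$ is the norm limit of
$U(q)^{*}Z_{\lambda}(q)U(q)\in V_{\lambda}\otimes B$. Hence $A_{0}\subseteq B$.

The action (\ref{eq:torus}) fixes $U(q)$, so $\Theta_{q}$ is equivariant. Taking
fixed points of $T_{L}$ gives the statement for every $L$. Evaluating at
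$(w,t)$ gives (\ref{eq:intertwine}).
\end{proof}

\section{Corollaries of the isomorphism theorem}

We begin with the classification of irreducible representations. For
$C(SU_{0}(n+1))$, the list below is the one found in \cite{GP2}. The character
of $T$ is placed on the left there, which by (\ref{eq:torus}) only changes the
parametrization.

\begin{crlre}\label{cr:irreps}
The representations $\pi_{w,t}^{(0)}$, with $w\in W^{S}$ and $t\in T/T_{L}$,
are irreducible and pairwise inequivalent, and they exhaust the irreducible
representations of $C(K_{0}/K_{0}^{S,L})$. For each $q\in(0,1)$, the map
$\pi_{w,t}^{(q)}\mapsto\pi_{w,t}^{(0)}$ is a homeomorphism of spectra.
\end{crlre}

\begin{proof}
Combine (\ref{eq:intertwine}) with Theorem~\ref{th:NT}.
\end{proof}

Thus the description of the Jacobson topology in \cite[Section~4]{NT} holds at
$q=0$. In the other direction, structure known at $q=0$ passes to nonzero $q$.

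\begin{crlre}
Let $0<q<1$.
\begin{enumerate}
\item $C(K_{q})$ is isomorphic to the $C^{*}$-algebra of the higher rank graph
of \cite{MY}, and to the $C^{*}$-algebra of the crystal groupoid of \cite{SY}.
\item $C(SU_{q}(n+1))$ is isomorphic to the universal $C^{*}$-algebra
$C(SU_{0}(n+1))$ of \cite{GP1}.
\item The continuous field $\bigl(C(K_{s}/K_{s}^{S,L})\bigr)_{s\in[0,1)}$ is
$T\times T$-equivariantly trivial. In particular, the fixed point algebras and
the crossed products for any closed subgroup of $T\times T$ are independent of
the parameter.
\end{enumerate}
\end{crlre}

\begin{proof}
The algebras in parts 1 and 2 are identified with $C(K_{0})$ in \cite{MY},
\cite{SY} and \cite[Theorem~5.2]{DDP}. The continuous sections of the field are
the norm continuous paths $a(s)\in A_{s}^{S,L}$. Conjugation by $U(s)^{*}$ maps
these onto $C([0,1),A_{0}^{S,L})$.
\end{proof}

The next corollary shows that the crystallized algebra does not depend on a
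choice of generators or of scaling factors. Its second part was proved for the
generators of $C(SU_{0}(n+1))$ in \cite{DD}.

\begin{crlre}
The algebra $A_{0}^{S,L}$ is the set of all norm limits
$a_{0}=\lim_{q\to0+}a_{q}$ with $a_{q}\in A_{q}^{S,L}$. For each of its
representations $\sigma$, there are representations $\sigma_{q}$ of
$A_{q}^{S,L}$ with the same image as $\sigma$ such that, for every such family
and $q\leq q_{0}$,
\[
\|\sigma_{q}(a_{q})-\sigma(a_{0})\|\leq\|a_{q}-a_{0}\|+2Mq\|a_{0}\|.
\]
\end{crlre}

\begin{proof}
Use $\|U(q)-1\|\leq Mq$ and put $\sigma_{q}=\sigma\circ\Theta_{q}^{-1}$.
\end{proof}

Finally, we show that the unitaries in Theorem~\ref{th:main} cannot be chosen
independently of $S$. For $K=SU(3)$, the algebras $A_{q}^{\{1\}}$ and
$A_{q}^{\{2\}}$ are two quantum $5$-spheres inside $C(SU_{q}(3))$.

\begin{ppsn}\label{pr:sharp}
Let $q,q'\in[0,1)$. Suppose that a $T\times T$-equivariant isomorphism
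$\Theta:C(SU_{q}(3))\to C(SU_{q'}(3))$ maps $A_{q}^{\{j\}}$ onto
$A_{q'}^{\{j\}}$ for both $j=1$ and $j=2$. Then $q=q'$.
\end{ppsn}

\begin{proof}
Use the word $w_{0}=s_{1}s_{2}s_{1}$. By (\ref{eq:torus}) and the
classification, the stabilizer in $T\times T$ of the class of $\pi_{w,t}$ is
$\{(s,w^{-1}(s)^{-1}):s\in T\}$, which determines $w$. Hence
$\pi_{w_{0},1}^{(q')}\circ\Theta=\Ad Y\circ\pi_{w_{0},t}^{(q)}$ for some $t$
and some unitary $Y$. By equivariance and irreducibility,
$Y\Gamma_{w_{0}}Y^{*}$ is the product of $\Gamma_{w_{0}}$ and a character. The
set of weights is $-\mathbb{N}\alpha_{1}-\mathbb{N}\alpha_{2}$, and no
nontrivial translation maps it onto itself. So the character is trivial, and
$Y$ preserves the weight spaces. In particular it preserves
$\mathbb{C}e_{000}$ and $\mathcal{E}=\mathbb{C}e_{010}+\mathbb{C}e_{101}$. Put
\[
\mathcal{E}_{j}(q)=\mathcal{E}\cap
\overline{\pi_{w_{0},1}^{(q)}(A_{q}^{\{j\}})\,e_{000}}.
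\]
The image of $A_{q}^{\{j\}}$ under $\pi_{w_{0},t}^{(q)}$ does not depend on
$t$, so $Y\mathcal{E}_{j}(q)=\mathcal{E}_{j}(q')$.

The algebra $A_{q}^{\{1\}}$ acts trivially on the third tensor factor. Hence
$\mathcal{E}_{1}(q)\subseteq\mathbb{C}e_{010}$. For $q>0$, the word
$s_{2}s_{1}s_{2}$ gives an equivalent representation \cite{KS}, and the
intertwiner preserves weights by the argument above. Exchanging the indices $1$
and $2$ therefore shows that $\dim\mathcal{E}_{2}(q)\leq1$.
Theorem~\ref{th:main} for $S=\{2\}$ extends this bound to $q=0$.

By (\ref{eq:column}), the highest weight entries of $Z_{\varpi_{2}}$ and
$Z_{\varpi_{1}}$ act as $1\otimes\sfa\otimes1$ and
$\sfa\otimes1\otimes\sfa-q\,\sfc\otimes\sfa\otimes\sfc$. Applying their
adjoints to $e_{000}$, we find
\[
\mathcal{E}_{1}(q)=\mathbb{C}e_{010},\qquad
\mathcal{E}_{2}(q)=\mathbb{C}\bigl(\sqrt{1-q^{2}}\,e_{101}-q\,e_{010}\bigr).
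\]
The cosine of the angle between these lines is $q$. Since $Y$ is unitary,
$q=q'$.
\end{proof}

\begin{rmrk}
Theorem~\ref{th:main} gives $\|\Theta_{q}(z_{\xi}(0))-z_{\xi}(q)\|=O(q)$ for
every generator, and no choice of isomorphisms improves this order in general.
For $SU(2)$, the entry represented by $\sfc$ is a partial isometry at $q=0$.
For $q>0$ it has the singular value $q$, so its distance from every partial
isometry is at least $\min\{q,1-q\}$.
\end{rmrk}

\end{document}
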